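\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\sti}{\Pi^0_2\textsf{-}\mathsf{TI}^\star}

\title{Dilators in $\omega$-models of Ramsey's theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has shown that, over $\mathsf{RCA}_0+\mathsf{PA}$, no computable dilator characterizes a consequence of weak K\H{o}nig's lemma and Ramsey's theorem for pairs, unless that consequence holds on a cone of $\omega$-models of $\mathsf{RCA}_0$. We give a short proof from the definition of dilators and elementary computability theory. It needs no structure theory for dilators, no ordinal analysis and no conservation theorem. It also yields more: if a dilator fails to preserve well-foundedness in some $\omega$-model of $\mathsf{RCA}_0$, then it fails to do so in an $\omega$-model of $\mathsf{WKL}_0+\mathsf{RT}^2_2$.
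\end{abstract}

\keywords{Reverse Mathematics, Dilator, Ramsey's Theorem for Pairs, $\omega$-Model}
\subjclass[2020]{03B30, 03D80, 03F15, 03F35, 05D10}

\maketitle

\section{Introduction}

Given a linear order $\alpha$, compare two finite subsets of $\alpha$ by asking which of them contains the largest point on which they differ. This defines a linear order~$2^\alpha$ with three notable features. Each element mentions finitely many points of~$\alpha$. Comparisons depend only on the relative position of these points. Finally, an element cannot decrease when its points are moved upwards. The predilators of J.-Y.~Girard~\cite{girard-pi2} are, in essence, the transformations $\alpha\mapsto D(\alpha)$ with these features (see Section~\ref{sect:prelim}). Those that preserve well-foundedness are called dilators.

Whether a model of second-order arithmetic recognizes a given dilator as such depends on the sets that it contains. A model of $\RCA$ recognizes $\alpha\mapsto 2^\alpha$ precisely when it satisfies $\ACA$, by results of Girard~\cite{girard87} and J.~Hirst~\cite{hirst94} (see~\cite{simpson09} for background on reverse mathematics). Many stronger principles have similar characterizations. A.~Freund~\cite{freund-zoo} has shown that the picture changes in the region below weak K\H{o}nig's lemma and Ramsey's theorem for pairs and two colours~($\RT$). To state his result, we adopt his notation.

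\begin{definition}
We write $\mathsf T\vDash_\omega\varphi$ if some set $Y\subseteq\mathbb N$ has the following property: $\varphi$~is true in all $\omega$-models of $\mathsf T$ that contain $Y$ and the set parameters of~$\varphi$.
\end{definition}

By $\PA$ we mean arithmetical induction with set parameters, which holds in every $\omega$-model. The aim of this paper is a simpler proof of the following main result of~\cite{freund-zoo} (Theorem~1.7 there).

\begin{theorem}[Freund]\label{thm:main}
Let $\varphi$ be a sentence of second-order arithmetic with $\WKL+\RT+\PA\vdash\varphi$ and $\RCA\nvDash_\omega\varphi$. Then no computable dilator $D$ satisfies
\begin{equation*}
\RCA+\PA\vdash\varphi\leftrightarrow\text{``$D$ is a dilator''}.
\end{equation*}
\end{theorem}

For example, one can take $\varphi=\RT$, by a theorem of C.~Jockusch~\cite{jockusch-ramsey}. Let us say that $D$ \emph{fails} in an $\omega$-model if the model contains $D$ and refutes ``$D$ is a dilator''. We will prove the following stronger result, in which $D$ need not be computable.

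\begin{theorem}\label{thm:omega}
If a dilator $D$ fails in some $\omega$-model of $\RCA$, then we have
\begin{equation*}
\WKL+\RT\nvDash_\omega\text{``$D$ is a dilator''}.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:omega}]
Suppose that the equivalence is provable. Then it holds in all $\omega$-models of $\RCA$. As $\varphi$ is false in one of these, $D$ fails in that model. Hence $D$ fails in an $\omega$-model of $\WKL+\RT$. In the latter, $\varphi$ is false by the equivalence and true by soundness.
\end{proof}

One cannot prove Theorem~\ref{thm:omega} by simply extending a model in which $D$ fails, because $\RT$ may add descending sequences to the order that witnesses the failure. Indeed, take an infinite computable order with no computable monotone sequence. The sum of this order and its reverse has no computable descending sequence, but it is ill-founded in every $\omega$-model of $\RCA+\RT$. We will therefore transfer the failure of $D$ to an order of our own choice.

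\begin{definition}
Let $\mathcal M$ be an $\omega$-model of $\RCA$. A linear order $\gamma\in\mathcal M$ is \emph{deceptive} in $\mathcal M$ if $\mathcal M$ contains no infinite descending sequence in $\gamma$, while some embedding $\mathbb Q\to\gamma$ is computable from the Turing jump of a set in $\mathcal M$.
\end{definition}

Theorem~\ref{thm:omega} is an immediate consequence of the next two propositions, which are proved in Sections~\ref{sect:transfer} and~\ref{sect:models}, respectively.

\begin{proposition}\label{prop:transfer}
Assume that a dilator $D$ fails in some $\omega$-model of $\RCA$. Then there is a set $Y$ such that $D$ fails in every $\omega$-model of $\RCA$ that contains $Y$ and a deceptive order.
\end{proposition}

\begin{proposition}\label{prop:model}
Every set $Y$ lies in an $\omega$-model of $\WKL+\RT$ that contains a deceptive order.
\end{proposition}

Our models also answer Question~4.6(a) of~\cite{freund-zoo}. It concerns the principle $\sti$, which asserts $\Pi^0_2$-induction along each linear order $\gamma$ for which $2^\gamma$ is well-founded. This principle plays no role in our proof of Theorem~\ref{thm:main}.

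\begin{corollary}\label{cor:sti}
We have $\WKL+\RT\nvDash_\omega\sti$.
\end{corollary}

The division into a result on dilators and an independence result follows~\cite{freund-zoo}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. There, the first half develops Girard's theory of comparisons between terms, extracts a canonical predilator from $D$, and derives $\sti$ via a theorem of P.~Uftring~\cite{uftring-etr}. We replace this by one lemma about translations of $\mathbb Q$ and an explicit descending sequence. The second half of Freund's proof combines the ordinal analysis of $\PA$, reflection principles, G\"odel's second incompleteness theorem and a conservation theorem of Q.~Le~Hou\'erou, L.~Levy~Patey and K.~Yokoyama~\cite{hpy}. We replace this by a basis theorem for $\RT$, which is proved in full.

Several ideas have precedents. Without $\RT$, the result on $\omega$-models was first obtained by Uftring (see~\cite{freund-zoo}, as well as~\cite{freund-uftring} for a conservation theorem). An order that looks well-founded despite a $\Delta^0_2$ descending sequence is used for $\WKL$ in~\cite{freund-zoo}, where the key ideas are credited to F.~Pakhomov and J.~Aguilera. Our use of an order of type $\omega$ to pay for changes in a $\Delta^0_2$-approximation is in the spirit of~\cite{uftring-etr}. The three forcing notions in Section~\ref{sect:models} are known, and we give their sources there. The closest relative of our basis theorem is the result of~\cite{hpy} that $\RT$ preserves the well-foundedness of $\varepsilon_0$. For other recent work on dilators over $\RCA$, which is not used here, we refer to~\cite{bcdf}.

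\section{Preliminaries}\label{sect:prelim}

All linear orders are countable and coded by subsets of $\mathbb N$. Descending sequences are infinite and strictly descending. We identify $\omega$-models of $\RCA$ with Turing ideals. An order is \emph{well-founded in} $\mathcal M$ if it has no descending sequence that lies in~$\mathcal M$. All arguments take place in the real world, so that nothing needs to be formalized in a weak theory.

We use the same notion of predilator as~\cite{freund-zoo}. It consists of a functor $D$ from the finite orders $n=\{0,\ldots,n-1\}$ to linear orders (with embeddings as morphisms) and of supports $\supp_n(\sigma)\subseteq n$ for $\sigma\in D(n)$, which are natural in $n$. One demands that $f\leq g$ implies $D(f)\leq D(g)$, pointwise, and that $\sigma$ lies in the range of $D(f)$ whenever its support is contained in the range of~$f$.

For an arbitrary linear order $\alpha$, the elements of $D(\alpha)$ are the pairs $t=(\sigma,a)$ such that $a\subseteq\alpha$ is finite and $\sigma\in D(|a|)$ has support $|a|$. We write $\supp(t)=a$. To compare $(\sigma,a)$ with $(\tau,b)$, one maps $\sigma$ and $\tau$ into $D(|a\cup b|)$, along the morphisms induced by the inclusions of $a$ and $b$ into $a\cup b$. So $D(\alpha)$ is computable from $D$ and~$\alpha$, and it is a suborder of $D(\beta)$ when $\alpha$ is a suborder of~$\beta$. If an embedding $f$ is defined on $a$, we write $ft=(\sigma,f[a])$. We need only two facts, which are immediate from the definition:
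\begin{enumerate}[label=(D\arabic*)]
\item If the embedding $f$ is defined on $\supp(s)\cup\supp(t)$, then $s<t$ is equivalent to $fs<ft$.
\item If $f$ and $g$ are embeddings into the same order and $f\leq g$ holds on $\supp(t)$, then we have $ft\leq gt$.
\end{enumerate}
A predilator $D$ is a dilator if $D(\alpha)$ is well-founded for each well-order~$\alpha$. Being a predilator is an arithmetical property. Thus a dilator $D\in\mathcal M$ fails in $\mathcal M$ precisely if some $\alpha\in\mathcal M$ is well-founded in $\mathcal M$ while $D(\alpha)$ is not.

\section{A transfer result for dilators}\label{sect:transfer}

In this section we prove Proposition~\ref{prop:transfer}. Fix a dilator $D$ that fails in an $\omega$-model $\mathcal M_0$ of $\RCA$. So $\mathcal M_0$ contains an order $\alpha$ that is well-founded in $\mathcal M_0$, together with a sequence
\begin{equation*}
t_0>t_1>t_2>\ldots\qquad\text{in }D(\alpha).
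\end{equation*}
The following lemma says that lowering the points of $t_i$, except for some that we wish to keep fixed, has more effect than the entire remainder of the sequence.

\begin{lemma}\label{lem:lower}
For each finite $F\subseteq\alpha$, all sufficiently large $i$ have the following property. Let $j\geq i$, and let $f,g$ be embeddings of $F\cup\supp(t_i)\cup\supp(t_j)$ into a linear order~$\beta$. If we have $f=g$ on $F$ and $f<g$ on $\supp(t_i)\setminus F$, then $ft_i<gt_j$.
\end{lemma}
\begin{proof}
Form the order $\mathbb Q_F$ by inserting a copy of $\mathbb Q$ into each of the $|F|+1$ gaps of~$F$. The usual embedding of a countable order into $\mathbb Q$, applied in each gap, gives an embedding $\alpha\to\mathbb Q_F$ in $\mathcal M_0$ that fixes $F$. We identify $\alpha$ with its image. For $q\in\mathbb Q$, let $x\mapsto x+q$ be the automorphism of $\mathbb Q_F$ that fixes $F$ and translates each copy of $\mathbb Q$ by $q$. Write $t\mapsto t+q$ for the induced automorphism of $D(\mathbb Q_F)$. By~(D2), the element $t+q$ is weakly increasing in~$q$.

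We first find an index $k$ such that every $j$ admits a $q$ with $t_k+q\leq t_j$. If there is none, we get indices $k(0),k(1),\ldots$ with $t_{k(n+1)}<t_{k(n)}+q$ for all $n$ and $q$. Then the elements $t_{k(n)}+q_n$ descend for any choice of rationals $q_n$. Choose $q_n$ so large that each point of $\supp(t_{k(n)}+q_n)\setminus F$ lies above $n$ in its copy of $\mathbb Q$. The union of these supports meets each copy in a set of order type at most $\omega$, so it is a well-order. This contradicts the assumption that $D$ is a dilator.

For $j>k$, the set $\{q\in\mathbb Q\,|\,t_k+q\leq t_j\}$ is thus non-empty. It is also downward closed and does not contain~$0$. Let $r_j$ be its supremum, and note $r_{j+1}\leq r_j$. Consider the finitely many differences $y-x$, where $x\in\supp(t_k)$ and $y\in\supp(t_j)$ lie in the same copy of $\mathbb Q$. They divide $\mathbb Q$ into open intervals, on each of which the truth value of $t_k+q\leq t_j$ is constant, by~(D1). Hence we have
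\begin{equation*}
r_j=y_j-x_j\qquad\text{with}\quad x_j\in\supp(t_k)\quad\text{and}\quad y_j\in\supp(t_j).
\end{equation*}
We can compute $x_j$ and $y_j$ by testing one rational from each interval, so that these sequences lie in $\mathcal M_0$. It follows that $r_j$ is eventually constant. For otherwise, as $\supp(t_k)$ is finite, some $x$ would admit infinitely many $j$ with $r_{j+1}<r_j$ and $x_j=x$. The corresponding $y_j$ would form a descending sequence in $\alpha$ that lies in $\mathcal M_0$.

Now let $i$ be so large that $r_j$ has the same value $r$ for all $j\geq i$. For such $j$ and any rational $\varepsilon>0$, we have $t_i<t_k+(r+\varepsilon/2)$ and therefore
\begin{equation*}
t_i-\varepsilon<t_k+(r-\varepsilon/2)\leq t_j.
\end{equation*}
Given $f$ and $g$ as in the lemma, write $A$ for their domain. Take $\varepsilon$ smaller than all distances between distinct points of $A$ in the same copy of $\mathbb Q$. Enlarge $\beta$ by giving each point $b$ a new immediate predecessor $b^-$. We can extend $g$ to an embedding~$h$ by setting $h(x-\varepsilon)=g(x)^-$ for $x\in A\setminus F$. All $x\in\supp(t_i)$ satisfy $f(x)\leq h(x-\varepsilon)$. So (D2) and (D1) yield $ft_i\leq h(t_i-\varepsilon)<ht_j=gt_j$.
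\end{proof}

We now move the descending sequence along a $\Delta^0_2$-embedding. Whenever the approximation to the embedding changes, we compensate by lowering some points on which it has not changed.

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Start with $F_0=\emptyset$. Given $F_n$, pick an index $i(n)$ that exceeds the previous ones and is large enough for Lemma~\ref{lem:lower} with $F=F_n$. Put
\begin{equation*}
u_n=t_{i(n)}\qquad\text{and}\qquad F_{n+1}=F_n\cup\supp(u_n).
\end{equation*}
Let $Y$ code $D$, $\alpha$ and the sequence $u_0>u_1>\ldots$ (which need not lie in $\mathcal M_0$).

Consider an $\omega$-model $\mathcal M$ of $\RCA$ that contains $Y$ and a deceptive order $\gamma$. Since $\alpha$ has a $Y$-computable embedding into $\mathbb Q$, some embedding $e:\alpha\to\gamma$ is computable from the jump of a set in $\mathcal M$. By the limit lemma, $\mathcal M$ contains a sequence of functions $e_s$ that converges to $e$ pointwise. After passing to a subsequence in $\mathcal M$, we may assume that $e_s$ embeds $F_{s+1}$ into $\gamma$ and agrees with $e$ on $F_1$. Define
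\begin{align*}
n(s)&=\max\{n\leq s\,|\,e_{s+1}=e_s\text{ on }F_{n+1}\},\\
d_s(n)&=|\{r<s\,|\,n(r)=n\}|.
\end{align*}
As the $e_s$ converge, $n(s)$ tends to infinity. So $d_s(n)$ is bounded for each fixed $n$, and
\begin{equation*}
\delta=\{(n,-d)\,|\,n,d\in\mathbb N\text{ and }d\leq d_s(n)\text{ for some }s\}
\end{equation*}
has type $\omega$ in the lexicographic order. Being computably enumerable in a set from~$\mathcal M$, the order $\delta$ can be identified with an order in $\mathcal M$, via an injective enumeration.

Let $\beta=\gamma\times\delta$ be ordered lexicographically, with priority on the first component. This order is well-founded in $\mathcal M$. Indeed, the first components of a descending sequence in $\beta$ cannot become constant, as $\delta$ is a well-order. So from such a sequence we could compute a descending sequence in $\gamma$.

Since $e_s$ is an embedding on $F_{s+1}$, we get embeddings $g_s:F_{s+1}\to\beta$ by setting
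\begin{equation*}
g_s(x)=\big(e_s(x),(n,-d_s(n))\big)\qquad\text{for }x\in F_{n+1}\setminus F_n\text{ with }n\leq s.
\end{equation*}
Fix $s$ and put $n=n(s)$. From stage $s$ to stage $s+1$, the first components do not change on $F_{n+1}$, and the only counter that changes is $d_{s+1}(n)=d_s(n)+1$. We thus have $g_{s+1}=g_s$ on $F_n$ and $g_{s+1}<g_s$ on $F_{n+1}\setminus F_n$. By (D1) and Lemma~\ref{lem:lower}, we obtain
\begin{equation*}
g_{s+1}u_{s+1}<g_{s+1}u_n<g_su_s.
\end{equation*}
So $s\mapsto g_su_s$ is a descending sequence in $D(\beta)$ that lies in $\mathcal M$.
\end{proof}

\section{On models of Ramsey's theorem for pairs}\label{sect:models}

In this section we prove Proposition~\ref{prop:model} and Corollary~\ref{cor:sti}. Fix a set $Y$, and let $\mathcal A$ be the collection of sets that are arithmetical in $Y$. We begin with the order that will become deceptive. Its existence is a weak form of a classical theorem of J.~Harrison~\cite{harrison}.

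\begin{lemma}\label{lem:harrison}
Some $Y$-computable linear order $\gamma$ contains a copy of $\mathbb Q$ but has no descending sequence in $\mathcal A$.
\end{lemma}
\begin{proof}
Take a $Y$-computable tree $T\subseteq\mathbb N^{<\omega}$ that has a path but none in $\mathcal A$ (for example, let the paths code the $\Pi^0_2(Y)$-singleton $Y^{(\omega)}$ together with a Skolem function). Let $\gamma$ be the Kleene-Brouwer order on the tree of sequences $\langle 2n_i+b_i\rangle_{i<k}$ with $\langle n_i\rangle_{i<k}\in T$ and $b_i\in\{0,1\}$. From a descending sequence in $\gamma$ one can arithmetically define a path through this tree, and hence through~$T$. The nodes over a fixed path of $T$ form a copy of the full binary tree. In the latter, the strings that end in $0$ are ordered like $\mathbb Q$, as we always have $\sigma0\tau0<\sigma0<\sigma1\tau0$.
\end{proof}

The following property will be preserved while we build our model.

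\begin{definition}
A class $\mathcal P\subseteq 2^{\mathbb N}$ is \emph{forbidden} if it is $\Pi^0_2(Y)$ and has no element in~$\mathcal A$. A set is \emph{safe} if it lies in no forbidden class.
\end{definition}

In other words, $Z$ is safe if each of its $\Pi^0_2(Y)$-properties is shared by some set in~$\mathcal A$. In this case, any set $\Phi^{Y\oplus Z}$ that is computable from $Y\oplus Z$ is safe as well, because ``$\Phi^{Y\oplus Z}$ is total and lies in $\mathcal P$'' is a $\Pi^0_2(Y)$-property of~$Z$.

There are countably many forbidden classes. For each of them, we fix a $Y$-computable set $V\subseteq 2^{<\omega}$ with
\begin{equation*}
X\in\mathcal P\quad\Leftrightarrow\quad X{\restriction}l\in V\text{ for infinitely many }l.
\end{equation*}
To obtain this standard normal form, write $X\in\mathcal P$ as $\forall n\exists l\,R(n,X{\restriction}l)$, and let $V$ consist of the strings $\sigma$ at which $\max\{N\leq|\sigma|:\forall n<N\,\exists l\leq|\sigma|\,R(n,\sigma{\restriction}l)\}$ increases. When we have $X{\restriction}l\in V$, we call $l$ a \emph{$\mathcal P$-hit} of $X$. For $X=Z\oplus H$, this depends on $Z$ and $H{\restriction}l$ only.

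The next lemma uses a forcing of H.~Towsner~\cite{towsner}. It is a variant of Theorem~13.1.3 in the thesis of L.~Patey~\cite{patey-thesis}.

\begin{lemma}\label{lem:jump}
Every set $W$ is computable from the jump of a safe set.
\end{lemma}
\begin{proof}
For a string $\sigma$ and $m\in\mathbb N$, let $C(\sigma,m)$ be the class of all $G\in2^{\mathbb N}$ that extend $\sigma$ and satisfy $G(\langle x,s\rangle)=W(x)$ whenever $x<m$ and $\langle x,s\rangle\geq|\sigma|$. This class is non-empty and closed, and it contains $C(\sigma,m+1)$. Call $\tau$ admissible if it extends $\sigma$ and is an initial segment of an element of $C(\sigma,m)$. This is a computable property, which entails $C(\tau,m)\subseteq C(\sigma,m)$.

Given a forbidden class $\mathcal P$ with associated set $V$, some admissible $\tau$ has no admissible proper extension in $V$. Otherwise, repeated search would produce a $Y$-computable element of $\mathcal P$. For such a $\tau$, the class $C(\tau,m)$ is disjoint from $\mathcal P$. We can thus build a nested sequence of classes $C(\sigma_m,m)$ that eventually avoids each forbidden class. Any $G$ in the intersection is safe and satisfies $W(x)=\lim_sG(\langle x,s\rangle)$ for all~$x$.
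\end{proof}

For weak K\H{o}nig's lemma we force with trees, following Jockusch and R.~Soare~\cite{jockusch-soare}.

\begin{lemma}\label{lem:wkl}
If $Z$ is safe, each infinite $Z$-computable tree $T\subseteq2^{<\omega}$ has a path $P$ such that $Z\oplus P$ is safe.
\end{lemma}
\begin{proof}
We may assume $Y\leq_TZ$. Given a forbidden class $\mathcal P$, it suffices to find an infinite $Z$-computable subtree on whose paths we have $Z\oplus P\notin\mathcal P$. One can then treat the forbidden classes in turn and conclude by compactness. Consider the trees
\begin{equation*}
T_n=\{\tau\in T\,|\,Z\oplus\tau\text{ has no $\mathcal P$-hit $l$ with }n\leq l\leq|\tau|\}.
\end{equation*}
If one of them is infinite, we are done. Otherwise, the safe set $Z\oplus T$ has the $\Pi^0_2(Y)$-property that $T$ is an infinite binary tree and each $T_n$ has an empty level. Some $Z^*\oplus T^*\in\mathcal A$ shares this property. The leftmost path $P^*$ of $T^*$ lies in $\mathcal A$ and leaves each of the trees $T^*_n$. This gives $Z^*\oplus P^*\in\mathcal P\cap\mathcal A$, which is impossible.
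\end{proof}

We come to the basis theorem for $\RT$. The conditions and the use of partitions go back to D.~Seetapun~\cite{seetapun-slaman} (see also~\cite{cjs,dzhafarov-jockusch}). The tree of attempts in the proof resembles the monotone enumerations of C.~T.~Chong, T.~Slaman and Y.~Yang~\cite{csy}, whose finiteness is linked to the well-foundedness of ordinals (see~\cite{hpy}). In our setting, finiteness comes directly from the definition of safe sets.

\begin{lemma}\label{lem:rt}
If $Z$ is safe, each $Z$-computable colouring $c:[\mathbb N]^2\to2$ has an infinite homogeneous set $H$ such that $Z\oplus H$ is safe.
\end{lemma}
\begin{proof}
We may again assume $Y\leq_TZ$. For a pair $p=(E_0,E_1)$ of finite sets and a set $X$, put
\begin{equation*}
X_p=\{y\in X\,|\,x<y\text{ and }c(x,y)=i\text{ for all }i<2\text{ and }x\in E_i\}.
\end{equation*}
We call $(p,X)$ a condition if each $E_i$ is homogeneous for colour $i$, the set $X=X_p$ is infinite, and $Z\oplus X$ is safe. An example is $((\emptyset,\emptyset),\mathbb N)$. An extension of $(p,X)$ is a condition $((E_0',E_1'),X')$ with $X'\subseteq X$ and $E_i\subseteq E_i'\subseteq E_i\cup X$ for both~$i$.

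We may assume that each condition has an extension that enlarges $E_i$, for either~$i$. Indeed, we can add any $x\in X$ such that $c(x,y)=i$ holds for infinitely many $y\in X$. If there is no such $x$, a greedy search in $X$ yields an infinite set that is homogeneous for colour $1-i$ and computable from $Z\oplus X$, so that the lemma holds.

\begin{claim}
Given a condition $(p,X)$ and forbidden classes $\mathcal P_0$ and $\mathcal P_1$, there are an $i<2$ and an extension $((E_0,E_1),X')$ such that $Z\oplus H\notin\mathcal P_i$ holds whenever $H$ is infinite and homogeneous for colour $i$ with $E_i\subseteq H\subseteq E_i\cup X'$.
\end{claim}

The lemma follows from the claim. Build a sequence of successive extensions that enlarges both finite sets infinitely often and treats each pair $(\mathcal P_0,\mathcal P_1)$. The unions $H_0$ and $H_1$ of the finite sets are infinite and homogeneous. No pair of forbidden classes satisfies both $Z\oplus H_0\in\mathcal P_0$ and $Z\oplus H_1\in\mathcal P_1$. So one of these two sets is safe.

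To prove the claim, consider a pair $q=(E_0,E_1)$ and a set $S\subseteq X_q$. An \emph{$i$-step from $q$ within $S$} is a pair that results from $q$ when $E_i$ is replaced by $E_i\cup E$, where $E\subseteq S$ is finite, non-empty and homogeneous for colour $i$, and where
\begin{equation*}
Z\oplus(E_i\cup E)\text{ has a $\mathcal P_i$-hit $l$ with }\max E_i<l\leq\max E
\end{equation*}
(read $\max\emptyset=0$). Call a finite $S\subseteq X_q$ \emph{large for $q$} if each partition $S=S_0\cup S_1$ admits an $i<2$ and an $i$-step from $q$ within $S_i$. We define a tree $\mathcal T$ whose nodes are labelled by pairs. The root has label $p$. A node with label $q$ is a leaf if no set is large for~$q$. Otherwise, we take the large set $S$ with the least code, and we give the node one child for each $0$-step and each $1$-step from $q$ within $S$.

The tree $\mathcal T$ is finitely branching and computably enumerable in $Y\oplus Z\oplus X\oplus c$. Any infinite branch would contain infinitely many $i$-steps for some $i$. The union $H$ of the $i$-th components along the branch would then satisfy $Z\oplus H\in\mathcal P_i$, since each $i$-step adds a new hit that later steps do not affect. Note that the construction and these observations remain valid for arbitrary $Z^*,X^*,c^*$ in place of $Z,X,c$.

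It follows that $\mathcal T$ is finite. Indeed, ``$\mathcal T$ has nodes of every height'' is a $\Pi^0_2(Y)$-property of the safe set $Z\oplus X\oplus c$. If it was true, it would hold for some $Z^*\oplus X^*\oplus c^*$ in $\mathcal A$. The resulting tree would be infinite, finitely branching and an element of~$\mathcal A$. By K\H{o}nig's lemma in $\mathcal A$, it would have an infinite branch in $\mathcal A$. This would yield an element $Z^*\oplus H^*\in\mathcal A$ of a forbidden class $\mathcal P_i$.

Among the nodes whose label $q$ makes $X_q$ infinite (the root is one), choose one of maximal height, with label $q=(E_0,E_1)$. No set is large for $q$. For otherwise, let $S$ be the large set that was used at our node. Infinitely many $y\in X_q$ above $S$ induce the same partition of $S$ into the sets $S_i=\{x\in S\,|\,c(x,y)=i\}$. For some $i$ we get an $i$-step $q'$ within $S_i$. All these $y$ lie in $X_{q'}$, against maximality.

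Hence each finite initial segment of $X_q$ has a partition such that, for both $i$, there is no $i$-step from $q$ within the $i$-th part. These partitions form an infinite binary tree that is computable from $Z\oplus X$. By Lemma~\ref{lem:wkl}, we get a partition $X_q=X^0\cup X^1$ with the same property such that $Z\oplus X^0\oplus X^1$ is safe. Choose $i$ such that $X'=X^i$ is infinite. Then $(q,X')$ is an extension of $(p,X)$. For $H$ as in the claim, $Z\oplus H$ has no $\mathcal P_i$-hit above $\max E_i$, since otherwise a long enough initial segment $E$ of $H\setminus E_i$ would give an $i$-step from $q$ within~$X^i$.
\end{proof}

We can now assemble the model, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:omega}.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Take $\gamma$ from Lemma~\ref{lem:harrison} and fix an embedding $e:\mathbb Q\to\gamma$. Lemma~\ref{lem:jump} provides a safe $G$ with $e\leq_TG'$. Starting with $Z_0=Y\oplus G$, use Lemmas~\ref{lem:wkl} and~\ref{lem:rt} to build safe sets $Z_0\leq_TZ_1\leq_T\ldots$ such that each instance of weak K\H{o}nig's lemma or $\RT$ that is computable from some $Z_n$ has a solution that is computable from some $Z_m$. The Turing ideal $\mathcal M$ generated by the $Z_n$ is an $\omega$-model of $\WKL+\RT$ that contains $Y$, $G$ and $\gamma$. All sets in $\mathcal M$ are safe, while the graphs of descending sequences in $\gamma$ form a forbidden class. So $\gamma$ is deceptive in~$\mathcal M$.
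\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sti}]
We show that $\sti$ is false in the model $\mathcal M$ that was just constructed for an arbitrary $Y$. The order $\gamma$ is well-founded in $\mathcal A$, which is a model of $\ACA$. So the same holds for $2^\gamma$ (see~\cite{girard87,hirst94}). Hence the graphs of descending sequences in $2^\gamma$ form a forbidden class, and $2^\gamma$ is well-founded in $\mathcal M$. Let $\psi(x)$ be the formula $\forall n\in\mathbb N\,(x<_\gamma e(-n))$, which is $\Pi^0_2$ in $Y\oplus G$. If $\psi(x)$ fails, then $\psi(y)$ fails for some $y<_\gamma x$ of the form $e(-n-1)$. So $\psi$ satisfies the premise of induction along $\gamma$, even though $\psi(e(0))$ is false.
\end{proof}

Theorem~\ref{thm:omega} shows that adding $\WKL+\RT$ does not make any new dilator valid in all $\omega$-models. Our argument does not address non-standard models, and so it leaves the following problem open.

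\begin{question}[{\cite[Question~4.6(c)]{freund-zoo}}]
Suppose that $\WKL+\RT+\PA$ proves ``$D$~is a dilator'' for a computable $D$. Must $\RCA+\PA$ prove this as well?
\end{question}

\end{document}
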